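\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,cite,hyperref}

\newtheorem{assump}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\DeclareMathOperator*{\minimise}{minimise}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\title{Subquadratic averaging for multi-agent optimisation\\
with different constraint sets over time-varying networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ agents that minimise the average of non-differentiable convex functions, each agent holding its own constraint set, over a network whose links may change arbitrarily as long as they remain jointly connected. When agents store and transmit a bounded number of vectors, the best known time for computing an average to high accuracy over such a network is of order $m^2$, against $m$ for a fixed network. The fastest optimisation methods inherit this factor. We show that it is unavoidable for linear gossip schemes, whatever their memory or momentum, but not in general. For doubly stochastic weights bounded away from zero, we propose a randomised scheme that computes an average to accuracy $\delta$ in $\Oh(m^{4/3}\ln(m/\delta))$ rounds. We then solve the constrained problem to accuracy $\varepsilon$ in $\Ot(m^{7/6}/\varepsilon)$ rounds, still with a bounded number of vectors per agent and per message. Appending $\Oh(m^{1/5})$ scalars to each message reduces this to $\Ot(m/\varepsilon)$, the complexity of a fixed path network. On general directed networks we obtain $\Ot(m^{3/2}/\varepsilon)$ with no weights and no appended scalars. Every transmitted number has logarithmically many bits.
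\end{abstract}

\section{Introduction}
\label{sec:intro}

Networks of sensors, robots or generators often have to reach a common decision while each member keeps its costs and operating limits to itself. Distributed optimisation algorithms achieve this by letting agents exchange short messages with whichever neighbours are currently within reach. Their cost is measured in communication rounds, and a central question is how this cost grows with the number $m$ of agents~\cite{NOR:18}.

On a fixed undirected network the growth is linear, both for averaging and for non-smooth optimisation~\cite{Ols:17,SBBLM:18}. For time-varying networks, the best bound for averaging with bounded memory and message size has been quadratic since~\cite{NOOT:09}; see~\cite{Ols:17,NOR:18} for a discussion of this gap. A single piece of information crosses such a network in $\Oh(m)$ rounds. However, the known ways of computing a sum in that time need messages whose length grows at least linearly with $m$, or polynomially with the inverse accuracy~\cite{KLO:10,HK:11,MS:08,CL:18}.

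We consider the problem class of Romao, Margellos, Notarstefano and Papachristodoulou~\cite{RMNP:21}, also treated in~\cite{NOP:10,MFGP:18}, which combines non-differentiable costs, a different constraint set per agent and a time-varying network. The subgradient averaging method of~\cite{RMNP:21} reaches accuracy $\varepsilon$ in $\Ot(\varepsilon^{-2})$ rounds, with constants that are exponential in $m$. Without constraints, the method of~\cite{KBGF:24} needs $\Oh(\chi/\varepsilon)$ rounds, where $\chi$ is the condition number of the network. This is optimal as a function of $\chi$, but $\chi$ is of order $m^2$ already for paths and cycles.

We first show, by means of two alternating cycles, that no linear gossip scheme with prescribed coefficients averages in $o(m^2)$ rounds. Momentum, which accelerates averaging on fixed networks, therefore cannot close the gap.

Our main contribution is to break the quadratic barrier nonetheless. A few agents are chosen at random to act as sinks. Gossip only has to carry each agent's data to some sink, and the sinks then announce what they have absorbed. Balancing the two stages gives an averaging time of order $m^{4/3}$ (Theorem~\ref{theo:sum}). For optimisation, such accurate sums are needed only occasionally. Between them we use a sampling estimator that accounts for the most violated constraints without computing any network-wide sum. This gives $\Ot(m^{7/6}/\varepsilon)$ rounds, and $\Ot(m/\varepsilon)$ rounds once messages have room for $m^{1/5}$ scalars (Theorem~\ref{theo:opt}). In particular, linear scaling is attained with messages of a bounded number of vectors whenever the dimension is at least $m^{1/5}$. We do not settle whether it is attainable in every dimension.

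Section~\ref{sec:problem} sets up the problem and gives the obstruction for linear schemes. Section~\ref{sec:method} contains the algorithms and the main results, and Section~\ref{sec:related} relates them to earlier work. Section~\ref{sec:examples} works out two examples and Section~\ref{sec:conclusion} lists open questions. Proofs are collected in the Appendix (Section~\ref{sec:appendix}).

\emph{Notation:} We write $\|\cdot\|$ for the Euclidean norm, $\mathbb{B}$ for the closed unit ball of $\R^n$, and $\mathbf{1}$ for the vector of ones. The projection onto a closed convex set $X$ is $\mathcal{P}_X[\cdot]$, and the distance from it is $\dist(\cdot,X)$. The symbol $\Oh$ hides absolute constants, and $\Ot$ also hides logarithmic factors.

\section{Problem statement and a motivating example}
\label{sec:problem}

\subsection{Problem set-up and network communication}

The $m\ge2$ agents seek to solve
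\begin{equation}
\minimise_x\quad f(x)=\frac1m\sum_{i=1}^m f_i(x)
\qquad\text{subject to}\quad x\in X=\bigcap_{i=1}^m X_i .
\label{eq:main}
\end{equation}
Only agent $i$ knows $(f_i,X_i)$, and it can evaluate the proximal map of $f_i$ and the projection onto $X_i$. We denote a minimiser by $x^\star$ and the optimal value by $f^\star$.

\begin{assump}
\label{ass:problem}
The following hold.
\begin{itemize}
\item[$i)$] Each $f_i:\R^n\to\R$ is convex and $L$-Lipschitz.
\item[$ii)$] Each $X_i\subset\mathbb{B}$ is closed and convex, and $X\neq\emptyset$.
\item[$iii)$] For some $\gamma\ge1$, $\dist(x,X)\le\gamma\max_i\dist(x,X_i)$ for all $x\in\mathbb{B}$.
\end{itemize}
\end{assump}

Any compact sets fit in $\mathbb{B}$ after rescaling. Item $iii)$ holds with $\gamma=1$ when the sets coincide. The next lemma shows that it also follows from the interior point condition used in~\cite{RMNP:21}. It further shows that the single quantity
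\[
\mathrm{err}(x)=f(x)-f^\star+2\gamma L\max_i\dist(x,X_i)
\]
controls both optimality and feasibility.

\begin{lemma}
\label{lem:penalty}
Let items $i)$ and $ii)$ of Assumption~\ref{ass:problem} hold.
\begin{itemize}
\item[$i)$] If $X$ contains a ball of radius $\rho$, then item $iii)$ holds with $\gamma=2/\rho$.
\item[$ii)$] If item $iii)$ holds, then $\mathrm{err}(x)\ge\max\{|f(x)-f^\star|,\,L\dist(x,X)\}$ for all $x\in\mathbb{B}$.
\end{itemize}
\end{lemma}

In round $t=0,1,\ldots$ every agent broadcasts one message. Agent $i$ receives the message of agent $j$ if $(j,i)$ belongs to the edge set $\mathcal{E}(t)$, and attaches to it a weight $A_{ij}(t)$.

\begin{assump}
\label{ass:network}
There are an integer $B\ge1$ and $\eta\in[0,1]$ such that:
\begin{itemize}
\item[$i)$] For every $t$, the graph with edge set $\mathcal{E}(t)\cup\dots\cup\mathcal{E}(t+B-1)$ is strongly connected.
\item[$ii)$] Each $A(t)$ is doubly stochastic. For $i\ne j$, $A_{ij}(t)\ge\eta$ if $(j,i)\in\mathcal{E}(t)$, and $A_{ij}(t)=0$ otherwise.
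\item[$iii)$] The sequence $(\mathcal{E}(t),A(t))_{t\ge0}$ is arbitrary and unknown in advance, but it does not depend on the random choices of the agents.
\end{itemize}
\end{assump}

We call $B$ consecutive rounds a \emph{window}. Item $i)$ is weaker than the connectivity requirement of~\cite{RMNP:21}, since no link has to reappear within a bounded time. Item $ii)$ can be met with $\eta=1/(d+1)$ on undirected graphs of degree at most $d$. It can be met with $\eta=0$ and $A(t)=I$ on any directed graph, so $\eta=0$ stands for the absence of weights. Item $iii)$ holds for any graph sequence fixed beforehand.

Agents have distinct identifiers of $\Oh(\ln m)$ bits and private randomness. They know the round index and the constants $m,B,\eta,L,\gamma$. Local computations are exact, but messages are finite. A \emph{word} has $\Oh(\ln(mngB/\delta))$ bits, where $\delta$ is the accuracy sought and $g$ is the parameter introduced next.

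For an integer $g\ge1$, we say that an algorithm has \emph{budget} $g$ if
\begin{itemize}
\item each message consists of $\Oh(n+g)$ words, and
\item each agent stores $\Oh(n+g^2)$ numbers besides its private data, incoming messages being processed one at a time.
\end{itemize}
Thus $g=1$, or any $g\le\sqrt n$, means a bounded number of vectors in memory and in each message.

If every agent keeps forwarding the largest value it has seen, then by item $i)$ the maximum reaches a new agent in each window, and all agents within $m-1$ windows. We call this a \emph{flood}. With budget $g$, one flood can compute $\Oh(g)$ maxima in parallel, or the $\Oh(g)$ smallest of the agents' values.

\subsection{Limits of linear gossip}
\label{sec:counter}

Suppose that agent $i$ holds a scalar $a_i$ and that the agents want the mean $\bar a$. In a \emph{linear gossip scheme}, each agent stores any number of real variables, initially prescribed multiples of $a_i$, the multiples being common to all agents. These variables form the rows of a matrix $Z$, which evolves as
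\begin{equation}
Z(t+1)=Z(t)C(t)+A(t)Z(t)C'(t).
\label{eq:linear}
\end{equation}
The matrices $C(t),C'(t)$ may depend on $t$, $m$ and the horizon $T$, but not on the data or on the graph sequence. The output is the first column of $Z(T)$. Distributed gradient, gradient tracking and momentum methods with prescribed parameters take this form on the costs $\frac12(x-a_i)^2$.

Let $m\ge5$ be odd and label the agents modulo $m$. For $s\in\{1,(m-1)/2\}$ define
\[
[A_sz]_i=\tfrac13(z_{i-s}+z_i+z_{i+s}).
\]
Both graphs are cycles through all agents. Hence every sequence of these two matrices satisfies Assumption~\ref{ass:network} with $B=1$ and $\eta=1/3$.

\begin{prop}
\label{prop:linear}
Suppose that, for every $a\in\R^m$ and every sequence of these two matrices, the output of~\eqref{eq:linear} after $T$ rounds is within $\|a\|/3$ of $\bar a\mathbf{1}$. Then $T\ge m^2/80$.
\end{prop}

Flooding the $m$ inputs one after another also takes order $m^2$ rounds. We will show that gossip and flooding together are faster than either of them.

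\section{Distributed methodology}
\label{sec:method}

\subsection{Proposed algorithms}

\subsubsection{Computing a sum}

A sum with few terms is cheap. For $g=1$ the terms can be flooded side by side. For larger $g$ we use random linear network coding, and split the decoding among the agents to keep the memory small.

\begin{lemma}
\label{lem:few}
Let Assumption~\ref{ass:network} hold and let $\delta\in(0,1)$. Suppose that at most $3g$ agents hold a vector of $\R^n$, each of norm at most $2m$. There is a procedure with budget $g$ that lasts $7mB$ rounds and gives all agents the same vector, whose expected distance from the sum is at most $\delta$.
\end{lemma}

Algorithm~\ref{alg:sum} reduces a sum of $m$ terms to sums of this kind. It uses the parameter
\begin{equation}
r=\min\left\{\left\lceil\Big(\frac{m}{\eta g^2}\Big)^{1/3}\right\rceil,\ \Big\lceil\frac mg\Big\rceil\right\},
\label{eq:r}
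\end{equation}
where the first entry is infinite if $\eta=0$. Agent $i$ keeps a residual $z_i$ and a deposit $u_i$, and all agents keep the same running total $\hat s$.

\begin{algorithm}[ht]
\caption{Summation through random sinks}
\label{alg:sum}
\begin{algorithmic}[1]
\REQUIRE $a_i\in\mathbb{B}$, $i=1,\ldots,m$; accuracy $\delta$. Set $z_i=a_i$, $u_i=0$, $\hat s=0$.
\item[] \textbf{Repeat} the following phase $\lceil58\ln(2m/\delta)\rceil$ times.
\STATE Each agent draws a fresh uniform tag from $\{1,\ldots,m^2\}$. For $\ell=1,\ldots,r$, one flood selects the set $S_\ell$ of the $g$ agents with smallest tags among those not yet selected in this phase (all of them if fewer remain). Ties are broken by identifiers. Selected agents are \emph{sinks}.
\STATE For $mr$ windows: at the start of the window each sink sets $u_i\leftarrow u_i+z_i$ and $z_i\leftarrow0$; in each round $t$ of the window every agent sets $z_i\leftarrow\frac12z_i+\frac12\sum_jA_{ij}(t)z_j$.
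\STATE For $\ell=1,\ldots,r$, compute $\sum_{i\in S_\ell}u_i$ by Lemma~\ref{lem:few} and add it to $\hat s$. Reset all $u_i$ to zero.
\ENSURE $\hat s$
\end{algorithmic}
\end{algorithm}

The choice~\eqref{eq:r} balances two costs. With $\sigma$ sinks, a unit of mass must visit about $m/\sigma$ distinct agents before it is absorbed, which takes about $(m/\sigma)^2/\eta$ windows. Announcing the deposits takes about $m\sigma/g$ windows. The two agree when $\sigma\approx gr$.

\subsubsection{Solving the constrained problem}

Given $\varepsilon\in(0,1)$, set
\begin{equation}
\mu=\frac{\varepsilon}{2\gamma(4+\ln m)},\qquad
\Gamma=\max\Big\{1,\ \min\Big\{\sqrt{\frac rg},\ \frac1{g\mu}\Big\}\Big\},\qquad
\theta=\frac{\mu}{10\Gamma},
\label{eq:param}
\end{equation}
and let $\tau=1/(2r)$ if $g\Gamma\mu<1$, and $\tau=0$ otherwise.

The Moreau envelope of a function $h$ is $x\mapsto\min_\xi\{h(\xi)+\|x-\xi\|^2/(2\mu)\}$. Let $\phi_i$ and $d_i$ be the envelopes of $f_i/(2\gamma L)$ and $\dist(\cdot,X_i)$, respectively. Agent $i$ evaluates them and their gradients with one proximal step and one projection. Define
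\begin{equation}
F(x)=\frac1m\sum_{i=1}^m\phi_i(x)+\mu\ln\Big(\frac1m\sum_{i=1}^me^{d_i(x)/\mu}\Big),
\qquad
p_i(x)=\frac{e^{d_i(x)/\mu}}{\sum_je^{d_j(x)/\mu}},
\label{eq:F}
\end{equation}
so that $\nabla F=\frac1m\sum_i\nabla\phi_i+\sum_ip_i\nabla d_i$.

Algorithm~\ref{alg:sum} is used to evaluate $\nabla F$ only at a reference point $w$, which is rarely updated. At any other point $y$ we sample three independent agents: $I$ with law $p(y)$, $J$ with law $p(w)$, and $K$ uniformly. Sampling needs only a flood, because the agent maximising $d_i(y)/\mu+\zeta_i$, for independent standard Gumbel variables $\zeta_i$, has law $p(y)$. We put
\begin{align}
\omega&=\frac{p_I(y)p_J(w)}{p_I(y)p_J(w)+p_J(y)p_I(w)},\nonumber\\
\xi&=\nabla\phi_K(y)-\nabla\phi_K(w)
+\omega\big(\nabla d_I(y)-\nabla d_J(w)\big)
+(1-\omega)\big(\nabla d_J(y)-\nabla d_I(w)\big).
\label{eq:xi}
\end{align}
The denominators in~\eqref{eq:F} are network-wide sums, but they cancel in $\omega$. Indeed, $\omega$ depends only on the numbers $(d_i(y)-d_i(w))/\mu$ for $i\in\{I,J\}$, which travel with the flood.

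\begin{algorithm}[ht]
\caption{Optimisation with different constraint sets}
\label{alg:opt}
\begin{algorithmic}[1]
\REQUIRE All agents set $x(0)=v(0)=w(0)=0$. If $\tau>0$, they compute $\nabla F(0)$ by Algorithm~\ref{alg:sum}.
\item[] \textbf{For} $k=0,\ldots,N-1$, where $N=\lceil3\theta^{-1}\ln(12/\mu)\rceil$:
\STATE Set $y=\theta v(k)+\tau w(k)+(1-\theta-\tau)x(k)$ and $w=w(k)$.
\STATE Draw $g$ independent triples $(I,J,K)$ by one flood.
\STATE Using Lemma~\ref{lem:few}, compute the average $G$ over these triples of $\nabla F(w)+\xi$ if $\tau>0$, and of $\nabla\phi_K(y)+\nabla d_I(y)$ if $\tau=0$.
\STATE Set $v(k+1)=\mathcal{P}_{\mathbb{B}}\big[(v(k)-\theta G/\mu)/(1+\theta)\big]$ and $x(k+1)=y+\theta(v(k+1)-v(k))$.
\STATE With probability $\tau$, set $w(k+1)=x(k)$ and compute $\nabla F(w(k+1))$ by Algorithm~\ref{alg:sum}. Otherwise set $w(k+1)=w(k)$. The coin is tossed and flooded by the agent with the smallest identifier.
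\ENSURE $\hat x=x(N)$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm analysis}

\subsubsection{Averaging time}

\begin{theo}
\label{theo:sum}
Let Assumption~\ref{ass:network} hold, and let $a_1,\ldots,a_m\in\mathbb{B}$ and $\delta\in(0,1)$. Algorithm~\ref{alg:sum} can be run with budget $g$, and ends after $\Oh(mrB\ln(m/\delta))$ rounds. All agents then hold the same vector $\hat s$, and
\[
\E\Big\|\hat s-\sum_{i=1}^ma_i\Big\|\le\delta .
\]
In particular, if $\eta>0$, the number of rounds is
\[
\Oh\big(m^{4/3}\eta^{-1/3}B\ln(m/\delta)\big)\quad\text{for }g=1,
\qquad
\Oh\big(mB\ln(m/\delta)\big)\quad\text{for }g\ge\sqrt m .
\]
\end{theo}

The corresponding bound for gossip is $\Oh(m^2\eta^{-1}B\ln(m/\delta))$~\cite{NOOT:09}. Since $\delta$ enters logarithmically, Markov's inequality turns Theorem~\ref{theo:sum} into a statement with high probability. Agreement among the agents is exact, so they can all run the same centralised iteration on the result.

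\subsubsection{Convergence in objective value and feasibility}

\begin{theo}
\label{theo:opt}
Let Assumptions~\ref{ass:problem} and~\ref{ass:network} hold, and let $\varepsilon\in(0,1)$. Algorithm~\ref{alg:opt} can be run with budget $g$ and words of $\Oh(\ln(mngB/\mu))$ bits. Its expected number of rounds is
\[
\Oh\Big(\frac{mB\,\Gamma}{\mu}\ln^2\frac m\mu\Big).
\]
All agents output the same point $\hat x$, and $\E\,\mathrm{err}(\hat x)\le\varepsilon L$. Consequently,
\[
\E|f(\hat x)-f^\star|\le\varepsilon L,\qquad \E\dist(\hat x,X)\le\varepsilon .
\]
\end{theo}

\begin{coro}
\label{cor:opt}
The expected number of rounds in Theorem~\ref{theo:opt} is
\begin{itemize}
\item[$i)$] $\Ot\big(\min\{m^{7/6}\eta^{-1/6},\,m^{3/2}\}\,B\gamma/\varepsilon\big)$ for $g=1$;
\item[$ii)$] $\Ot(mB\gamma/\varepsilon)$ for $g\ge\min\{(m/\eta)^{1/5},\,\sqrt m,\,\gamma/\varepsilon\}$.
\end{itemize}
\end{coro}

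The factor $mB$ in item $ii)$ cannot be improved by any algorithm. On a path whose links are active once every $B$ rounds, it is the order of the time needed for one end to learn anything about the constraint set at the other. For first-order methods obeying a span condition, the product $m/\varepsilon$ is also necessary on a fixed path in high dimension~\cite{SBBLM:18}. We make no optimality claim for the factor $\gamma$.

Feasibility is measured by the distance to the intersection of all the sets. An average of the individual violations would allow one agent's constraint to be violated $m$ times more, and correcting this would cost a further power of $m$. This is the reason for the second term in~\eqref{eq:F}.

\section{Comparison with related algorithms}
\label{sec:related}

Table~\ref{tab:survey} places the results among known worst-case bounds. To our knowledge, Theorem~\ref{theo:sum} is the first subquadratic bound under Assumption~\ref{ass:network} that combines a bounded number of vectors per message with logarithmic dependence on the accuracy.

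\begin{table}[ht]
\centering
\small
\caption{Worst-case bounds over time-varying networks, for fixed $B$, $\gamma$ and $\eta>0$. Constants and logarithms are omitted. Accuracy is $\delta$ for averaging and $\varepsilon$ for optimisation.}
\label{tab:survey}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|c|c}
\hline\hline
Problem & Method & Rounds & Message & Memory\\
\hline
Averaging & gossip~\cite{NOOT:09} & $m^2$ & $n$ & $n$\\
 & random extrema~\cite{MS:08,CL:18} & $m$ & $n/\delta^2$ & $n/\delta^2$\\
 & network coding~\cite{HK:11} & $m$ & $n+m$ & $m(n+m)$\\
 & Theorem~\ref{theo:sum} & $m^{4/3}$ & $n$ & $n$\\
 & Theorem~\ref{theo:sum} & $m$ & $n+m^{1/2}$ & $n+m$\\
\hline
Non-smooth, unconstrained & \cite{KBGF:24} & $m^2/\varepsilon$ & $n$ & $n$\\
\hline
Non-smooth, different sets & \cite{RMNP:21} & $e^{\Oh(m)}/\varepsilon^2$ & $n$ & $n$\\
 & Theorem~\ref{theo:opt} & $m^{7/6}/\varepsilon$ & $n$ & $n$\\
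 & Theorem~\ref{theo:opt} & $m/\varepsilon$ & $n+m^{1/5}$ & $n+m^{2/5}$\\
\hline\hline
\end{tabular}
\end{table}

There is no conflict with the lower bounds of order $\chi$ in~\cite{KGGR:21,KBGF:24}. Those are proved on stars with a moving centre, where $\chi$ is of order $m$. A quadratic lower bound for memoryless smooth updates on a path is given in~\cite{OT:11}; Proposition~\ref{prop:linear} allows memory but requires linearity. On directed networks, the worst-case constants of subgradient-push~\cite{NO:15} are exponential in $m$. In return for their speed, our algorithms need randomisation, identifiers and knowledge of the network constants. They also use proximal steps, as in~\cite{MFGP:18}, whereas~\cite{RMNP:21,KBGF:24} use subgradients.

Several ingredients come from earlier work. Random walks that stop at randomly chosen centres were used in~\cite{AKKMP:19} to reduce the number of messages needed to disseminate tokens in dynamic networks. Our bound on the spread of a walk starts from the cut argument of~\cite{NOOT:09}, and return probability bounds of the same type appear in~\cite{SZ:19}. Lemma~\ref{lem:few} adapts coding for dynamic networks~\cite{HK:11}, with the single buffer of~\cite{HM:11} and the projection analysis of~\cite{Hae:11}.

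The smoothing in~\eqref{eq:F} follows~\cite{Nes:05}. The outer iteration of Algorithm~\ref{alg:opt} is a loopless Katyusha method~\cite{All:18,KHR:20}, whose analysis we include to account for rounding. Variance reduction for exponential weights was developed in~\cite{CJST:19} by sampling from the difference of two distributions. That requires their normalising constants, which here are as costly as a full gradient. The estimator~\eqref{eq:xi} avoids them by using the weight of Barker's acceptance rule~\cite{Bar:65} for exchanging the two samples.

\section{Examples}
\label{sec:examples}

\subsection{The network of Section~\ref{sec:counter} -- revisited}

Here $n=1$, $B=1$ and $\eta=1/3$. With $g=1$, each phase of Algorithm~\ref{alg:sum} uses $\lceil(3m)^{1/3}\rceil$ sinks. Inputs in $[-1,1]$ are averaged to accuracy $\delta$ in $\Oh(m^{4/3}\ln(m/\delta))$ rounds, with a bounded number of scalars per agent. A linear gossip scheme needs $m^2/80$ rounds to reach relative accuracy $1/3$, even with unlimited memory and message length.

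\subsection{Robust regression with private bounds}

Combining the two regression examples of~\cite{RMNP:21}, let $f_i(x)=|b_i^Tx-c_i|$ with $0<\|b_i\|\le L$, and let each $X_i\subset\mathbb{B}$ be a box. Every coordinate of $x-\mathcal{P}_X[x]$ is at most $\max_i\dist(x,X_i)$ in magnitude. Hence $\gamma=\sqrt n$ is admissible, even if $X$ has no interior. The local computations are explicit:
\[
\nabla\phi_i(x)=\frac{b_i}{2\gamma L}\,\mathcal{P}_{[-1,1]}\Big[\frac{2\gamma L(b_i^Tx-c_i)}{\mu\|b_i\|^2}\Big],
\qquad
\nabla d_i(x)=\frac{x-\mathcal{P}_{X_i}[x]}{\max\{\mu,\dist(x,X_i)\}} .
\]
On undirected networks of bounded degree, $\Ot(m^{7/6}B\sqrt n/\varepsilon)$ rounds suffice with messages of $\Oh(n)$ words. If $n\ge m^{1/5}$, messages of the same order give $\Ot(mB\sqrt n/\varepsilon)$.

\section{Conclusion}
\label{sec:conclusion}

The quadratic dependence on the number of agents is a limitation of linear gossip rather than of time-varying networks. With a bounded number of vectors per agent, the exponent drops to $4/3$ for averaging and to $7/6$ for non-smooth optimisation with different constraint sets. For optimisation it drops to the optimal value $1$ once messages can hold $m^{1/5}$ scalars.

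Two questions remain open. The first is whether scalars can be averaged in $\Ot(m)$ rounds with budget $g=1$; we know no superlinear lower bound for general algorithms. The second is whether subquadratic averaging with this budget is possible deterministically, or when the network reacts to the agents' choices.

\section{Appendix}
\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:penalty}}

Item $i)$ follows an argument of~\cite{NOP:10}. Let $\bar x$ be the centre of the ball, and let $x\in\mathbb{B}$ with $e=\max_i\dist(x,X_i)>0$. Put $x'=(\rho x+e\bar x)/(\rho+e)$. For each $i$, the point $x'$ is a convex combination of $\mathcal{P}_{X_i}[x]$ and $\bar x+\rho(x-\mathcal{P}_{X_i}[x])/e$, and both belong to $X_i$. Hence $x'\in X$, and $\|x-x'\|\le2e/\rho$.

For item $ii)$, the Lipschitz property gives $f^\star-f(x)\le L\dist(x,X)$. Moreover, $\mathrm{err}(x)\ge f(x)-f^\star+2L\dist(x,X)$. Therefore $\mathrm{err}(x)\ge L\dist(x,X)\ge f^\star-f(x)$, and also $\mathrm{err}(x)\ge f(x)-f^\star$. \qed

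\subsection{Proof of Proposition~\ref{prop:linear}}

Suppose that $a$ is an eigenvector of every $A(t)$, with eigenvalue $\lambda_t$. By~\eqref{eq:linear}, the output is $P(\lambda_0,\ldots,\lambda_{T-1})\,a$, where the polynomial $P$ depends only on the scheme and is affine in each variable. Taking $a=\mathbf{1}$ gives $P(1,\ldots,1)\ge2/3$.

The vector $a_i=\cos(2\pi i/m)$ has mean zero. It is an eigenvector of both matrices, with eigenvalues
\[
\lambda=\frac{1+2\cos(2\pi/m)}{3}\ge\max\Big\{\frac12,\,1-\frac{4\pi^2}{3m^2}\Big\},
\qquad
\lambda'=\frac{1-2\cos(\pi/m)}3\le0 .
\]
Hence $|P|\le1/3$ on $\{\lambda,\lambda'\}^T$. Write $1=(1+\alpha)\lambda-\alpha\lambda'$, where $\alpha=(1-\lambda)/(\lambda-\lambda')\le27/m^2$. Expanding $P(1,\ldots,1)$ in one variable at a time gives
\[
\tfrac23\le\tfrac13(1+2\alpha)^T\le\tfrac13e^{54T/m^2}.
\]
Thus $T\ge m^2\ln2/54\ge m^2/80$. \qed

\subsection{Proof of Lemma~\ref{lem:few}}

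\emph{The procedure.} Call the agents that hold a vector \emph{holders}, and let $h\le\min\{3g,m\}$ be their number. The case $h=0$ is trivial. A first flood distributes their identifiers, so that they can be numbered $1,\ldots,h$.

Each holder rounds its coordinates to multiples of $\delta'=\delta/(2m\sqrt n)$, which changes the sum by at most $\delta/2$. Let $M=m(5m+2)B$. Let $q$ be the smallest prime exceeding $M^2$, $6m^2/\delta$ and $2m(2m/\delta'+1)$. After division by $\delta'$, the rounded vectors become vectors $a_1,\ldots,a_h$ over the field $\mathbb{F}_q$. Their integer sum has entries of magnitude less than $q/2$, so it is determined by their sum in $\mathbb{F}_q^n$. An element of $\mathbb{F}_q$ fits in one word.

Holder $j$ forms the packet $(e_j,a_j)\in\mathbb{F}_q^{h+n}$, where $e_j$ is the $j$-th unit vector. We call the first $h$ entries of a packet its \emph{header}. Every agent keeps one buffer in $\mathbb{F}_q^{h+n}$, initially zero. In each round of the next $5m+2$ windows, it broadcasts its buffer. It then replaces the buffer by a linear combination, with independent uniform coefficients, of its old buffer, the buffers received, and its own packet if it is a holder. A buffer with header $c$ always equals $(c,\sum_jc_ja_j)$.

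Split the $n$ coordinates into $h$ blocks of size at most $\lceil n/h\rceil$. At the end of each window, holder $j$ records the header and the $j$-th block of its buffer, provided that this header is linearly independent of those already recorded. This takes $\Oh(n+h^2)$ numbers. If the recorded headers finally span $\mathbb{F}_q^h$, some combination of them equals $\mathbf{1}$, and the same combination of the recorded blocks is block $j$ of the sum. Otherwise the holder sets its block to zero.

During $m-1$ further windows every agent forwards all the blocks it knows, which takes $\Oh(n+h)$ words. All agents then hold the same vector. The total duration is $7m$ windows.

\emph{Probability of failure.} Fix a non-zero $\nu\in\mathbb{F}_q^h$. Say that a packet \emph{sees} $\nu$ if its header $c$ satisfies $c^T\nu\ne0$. Call a buffer update a \emph{fault} if one of its inputs sees $\nu$ but its result does not. Given all earlier updates, each of the $M$ updates is a fault with probability at most $1/q$. The probability of at least $2h+2$ faults is therefore at most $(M/q)^{2h+2}\le q^{-h-1}$. By a union bound, with probability at least $1-1/q$ every non-zero $\nu$ has at most $2h+1$ faults.

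On this event, fix $\nu$ and count the agents whose buffer sees it. The count decreases only through faults, and by at most one per fault. In a window without faults it increases, unless it already equals $m$. Indeed, if the count is zero, a holder $j$ with $\nu_j\neq0$ starts to see $\nu$. Otherwise, Assumption~\ref{ass:network}, item $i)$, provides a link from the agents that saw $\nu$ at the start of the window to the others.

If the count were below $m$ at the end of every window, its final value would be at least $5m+2-2(2h+1)\ge m$, a contradiction. So all buffers see $\nu$ at the end of some window. Consequently no non-zero $\nu$ annihilates the headers recorded by a holder, and these span $\mathbb{F}_q^h$.

Failure thus has probability at most $1/q$. It only replaces some coordinates of the rounded sum by zero, and that sum has norm at most $3m^2$. The expected error is at most $\delta/2+3m^2/q\le\delta$. \qed

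\subsection{Auxiliary lemmas for the proofs of Theorems~\ref{theo:sum} and~\ref{theo:opt}}

Let $W(t)=\frac12(I+A(t))$. Consider the random walk that moves in round $t$ from agent $j$ to agent $i$ with probability $W_{ij}(t)$. Start it at any agent and in any round, and let $Y_k$ be its position after $k$ windows.

\begin{lemma}
\label{lem:walk}
Let Assumption~\ref{ass:network} hold with $\eta>0$.
\begin{itemize}
\item[$i)$] For all $k\ge0$ and $d\ge1$, $\ \Prob(Y_{k+d}=i\mid Y_k=j)\le 2/m+\sqrt{32/(\eta d)}$.
\item[$ii)$] Let $S$ be a uniformly random set of $\sigma\ge1$ agents, independent of the walk. If $\eta U\sigma^2\ge m^2$, then with probability at least $1/29$ one of $Y_0,\ldots,Y_{U-1}$ lies in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Item $i)$: For $W=W(t)$, the matrix $W^TW$ is symmetric and stochastic. Hence, for $z\in\R^m$,
\begin{equation}
\|z\|^2-\|Wz\|^2=\sum_{i<j}[W^TW]_{ij}(z_i-z_j)^2
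\ge\frac14\sum_{i<j}\big(A_{ij}(t)+A_{ji}(t)\big)(z_i-z_j)^2 ,
\label{eq:energy}
\end{equation}
where we used $[W^TW]_{ij}\ge W_{ii}W_{ij}+W_{ji}W_{jj}$ and $W_{ii}\ge\frac12$.

Let $\Phi$ be the product of the matrices $W(t)$ over one window. Let $z$ be a probability vector, and label the agents so that $z_1\ge\dots\ge z_m$. For each $\ell<m$, consider the first round of the window in which a link, in either direction, joins $\{1,\ldots,\ell\}$ to its complement. Assign $\ell$ to that round and to one such link. Before that round the two groups do not mix, so the entries in the first stay at least $z_\ell$, and those in the second at most $z_{\ell+1}$.

Suppose that $\ell_1<\dots<\ell_b$ are assigned to the same round and link. The entries at the ends of this link then differ by at least $z_{\ell_1}-z_{\ell_b+1}$. The square of this number is at least $\sum_{a=1}^b(z_{\ell_a}-z_{\ell_a+1})^2$. Summing~\eqref{eq:energy} over the window gives
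\begin{equation}
\|z\|^2-\|\Phi z\|^2\ge\frac\eta4\sum_{\ell=1}^{m-1}(z_\ell-z_{\ell+1})^2 .
\label{eq:cut}
\end{equation}

Put $Q=\|z\|^2$ and suppose that $Q\ge2/m$. Then $h=\lceil2/Q\rceil$ satisfies $2\le h\le m$. We have $z_1\ge Q$ and $z_h\le1/h\le Q/2$. By the Cauchy--Schwarz inequality, the sum in~\eqref{eq:cut} is at least $(Q/2)^2/(h-1)\ge Q^3/8$. Thus $\|\Phi z\|^2\le Q(1-\eta Q^2/32)$, and so $\|\Phi z\|^{-4}\ge Q^{-2}+\eta/16$. The norm never increases, so after $k$ windows the squared norm is at most
\[
Q_k=\max\big\{2/m,\ (1+\eta k/16)^{-1/2}\big\}.
\]
The same argument applies to the transposed matrices taken in reverse order.

Now write a product over $d$ windows as $\Phi_2\Phi_1$, with each factor covering at least $\lfloor d/2\rfloor$ windows. Then
\[
[\Phi_2\Phi_1]_{ij}\le\|\Phi_2^Te_i\|\,\|\Phi_1e_j\|\le Q_{\lfloor d/2\rfloor}.
\]
The claim follows because $1+\eta\lfloor d/2\rfloor/16\ge\eta d/32$.

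Item $ii)$: By item $i)$, for each $k<U$,
\[
\sum_{k'<U}\Prob(Y_k=Y_{k'})\le1+2\sum_{d=1}^U\Big(\frac2m+\sqrt{\frac{32}{\eta d}}\Big)\le\frac{4U}m+24\sqrt{\frac U\eta}.
\]
Let $Z$ be the number of indices $k<U$ with $Y_k\in S$. A given agent lies in $S$ with probability $\sigma/m$, and two distinct agents do so with probability at most $(\sigma/m)^2$. Hence $\E Z=U\sigma/m$ and
\[
\frac{\E Z^2}{(\E Z)^2}\le1+\frac{m}{U\sigma}\Big(\frac{4U}m+24\sqrt{\frac U\eta}\Big)
=1+\frac4\sigma+\frac{24m}{\sigma\sqrt{\eta U}}\le29 .
\]
We conclude by $\Prob(Z>0)\ge(\E Z)^2/\E Z^2$.
\end{proof}

The next lemma uses standard facts on the Moreau envelope $h$ of a convex $1$-Lipschitz function. It is convex and $1$-Lipschitz, and it lies below the original function by at most $\mu/2$. Its gradient is $(1/\mu)$-Lipschitz. Writing $D[h]=h(w)-h(y)-\nabla h(y)^T(w-y)$, we therefore have
\begin{equation}
\frac\mu2\|\nabla h(y)-\nabla h(w)\|^2\le D[h]\le\frac1{2\mu}\|w-y\|^2 .
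\label{eq:coco}
\end{equation}

\begin{lemma}
\label{lem:estimator}
Under Assumption~\ref{ass:problem}, the following hold for all $y,w\in\R^n$.
\begin{itemize}
\item[$i)$] $0\le f(y)/(2\gamma L)+\max_i\dist(y,X_i)-F(y)\le\mu(1+\ln m)$.
\item[$ii)$] $F$ is convex and $2$-Lipschitz, and $D[F]\le\frac3{2\mu}\|w-y\|^2$.
\item[$iii)$] The vector $\xi$ in~\eqref{eq:xi} satisfies $\E\xi=\nabla F(y)-\nabla F(w)$ and $\E\|\xi\|^2\le41D[F]/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Item $i)$: The second term of $F$ lies between $\max_id_i-\mu\ln m$ and $\max_id_i$, and each of the two envelopes loses at most $\mu/2$.

Item $ii)$: Write $p=p(y)$, $\tilde p=p(w)$ and $\mathrm{KL}=\sum_ip_i\ln(p_i/\tilde p_i)$. Substituting~\eqref{eq:F} gives
\begin{equation}
D[F]=\frac1m\sum_iD[\phi_i]+\sum_ip_iD[d_i]+\mu\,\mathrm{KL}.
\label{eq:bregman}
\end{equation}
All three terms are non-negative, so $F$ is convex. With $s_i=(d_i(w)-d_i(y))/\mu$ we have $\mathrm{KL}=\ln\sum_ip_ie^{s_i}-\sum_ip_is_i$ and $|s_i|\le\|w-y\|/\mu$. Hoeffding's lemma gives $\mathrm{KL}\le\|w-y\|^2/(2\mu^2)$, and the bound on $D[F]$ follows from~\eqref{eq:coco}. The formula for $\nabla F$ gives $\|\nabla F\|\le2$.

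Item $iii)$: Write $a_i=\nabla d_i(y)$, $b_i=\nabla d_i(w)$ and $\pi_{ij}=p_i\tilde p_j$, so that $\omega=\pi_{IJ}/(\pi_{IJ}+\pi_{JI})$. The last two terms of~\eqref{eq:xi} together form the conditional expectation of $a_I-b_J$ given the unordered pair $\{I,J\}$. Their mean is $\sum_ip_ia_i-\sum_j\tilde p_jb_j$, which proves the first claim.

For the second claim, rewrite
\begin{equation}
\xi=\big(\nabla\phi_K(y)-\nabla\phi_K(w)\big)+\frac{a_I-b_I}2+\frac{a_J-b_J}2
+\frac{2\omega-1}2\,(a_I+b_I-a_J-b_J).
\label{eq:split}
\end{equation}
The last bracket has norm at most $4$. Let $\kappa=D[F]/\mu$. By~\eqref{eq:coco} and~\eqref{eq:bregman},
\[
\E\|\nabla\phi_K(y)-\nabla\phi_K(w)\|^2\le2\kappa,\qquad \E\|a_I-b_I\|^2\le2\kappa .
\]
Let $H=\sum_i(\sqrt{p_i}-\sqrt{\tilde p_i})^2$. Jensen's inequality gives $\mathrm{KL}\ge-2\ln\sum_i\sqrt{p_i\tilde p_i}\ge H$. Since $\tilde p_j\le2p_j+2(\sqrt{p_j}-\sqrt{\tilde p_j})^2$ and $\|a_j-b_j\|\le2$,
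\[
\E\|a_J-b_J\|^2\le\frac4\mu\sum_jp_jD[d_j]+8H\le8\kappa .
\]
Finally, symmetrising in $(i,j)$,
\[
\E(2\omega-1)^2=\frac12\sum_{i,j}\frac{(\pi_{ij}-\pi_{ji})^2}{\pi_{ij}+\pi_{ji}}
\le\sum_{i,j}\big(\sqrt{\pi_{ij}}-\sqrt{\pi_{ji}}\big)^2
=2-2\Big(1-\frac H2\Big)^2\le2H\le2\kappa .
\]
Minkowski's inequality in~\eqref{eq:split} now gives $(\E\|\xi\|^2)^{1/2}\le(1+\frac12+1+2)\sqrt{2\kappa}$, and so $\E\|\xi\|^2\le41\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:sum}}

The three steps of a phase take at most $mr$, $mr$ and $7mr$ windows, and each respects budget $g$. This gives the number of rounds, which we denote by $T$. The two special cases follow from~\eqref{eq:r}. For $g=1$ we have $r\le2(m/\eta)^{1/3}$. For $g\ge\sqrt m$ we have $r\le\lceil\eta^{-1/3}\rceil$, so that in the second case the hidden constant depends on $\eta$ through this factor only, and is absolute once $g\ge\sqrt{m/\eta}$. All agents hold the same $\hat s$ by Lemma~\ref{lem:few}.

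\emph{Exact messages.} Suppose first that messages and the sums in Step~3 are exact. The matrices $W(t)$ have unit column sums, so $\hat s+\sum_iz_i=\sum_ia_i$ at the end of every phase. It suffices to bound $\sum_i\|z_i\|$.

If $gr\ge m$, every agent is a sink and all residuals vanish in the first phase. Otherwise $\eta>0$ and $\eta g^2r^3\ge m$ by~\eqref{eq:r}. Fix a phase and condition on the residuals $z_j$ at its start. Let $S$ be its set of sinks and let $U=mr$. By linearity, the residuals after Step~2 are
\[
z_i'=\sum_jM_{ij}(S)z_j ,
\]
where $M_{ij}(S)$ is the probability that the walk started at $j$ has $Y_0,\ldots,Y_{U-1}\notin S$ and $Y_U=i$.

The tags are distinct with probability at least $1/2$. Given this, $S$ is a uniformly random set of $\sigma=gr$ agents. It is independent of the walk by Assumption~\ref{ass:network}, item $iii)$. Moreover, $\eta U\sigma^2=\eta mg^2r^3\ge m^2$. Lemma~\ref{lem:walk} therefore gives $\E\sum_iM_{ij}(S)\le1-1/58$ for every $j$, and so
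\[
\E\sum_i\|z_i'\|\le\Big(1-\frac1{58}\Big)\sum_j\|z_j\| .
\]
Initially $\sum_j\|z_j\|\le m$. After $\lceil58\ln(2m/\delta)\rceil$ phases the expected error is at most $\delta/2$.

\emph{Finite messages.} Round each vector transmitted in Step~2 with error at most $\delta/(4mT)$, and use accuracy $\delta/(4T)$ in Lemma~\ref{lem:few}. Compare with the exact run that uses the same tags. Each round adds errors of total norm at most $\delta/(4T)$. Mixing and depositing are linear maps with non-negative coefficients and unit column sums, so they do not increase the total norm of earlier errors.

Rounding thus contributes at most $\delta/4$. In particular all residuals and deposits have norm at most $m+1\le2m$, so Lemma~\ref{lem:few} applies and each transmitted coordinate fits in a word. There are at most $T$ calls to Lemma~\ref{lem:few}, which contribute at most $\delta/4$ in expectation. The total expected error is at most $\delta$. \qed

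\subsection{Proof of Theorem~\ref{theo:opt} and Corollary~\ref{cor:opt}}

Floods, Lemma~\ref{lem:few} and Algorithm~\ref{alg:sum} always return the same result to all agents. Hence the iterates are common to all agents. They lie in $\mathbb{B}$, being projections onto $\mathbb{B}$ or convex combinations of points in it.

If $\tau>0$, then $1/(g\mu)>\Gamma$, so~\eqref{eq:param} gives $\Gamma=\max\{1,\sqrt{r/g}\}$. In this case,
\begin{equation}
g\Gamma^2\ge r,\qquad \theta<\frac1{10g\Gamma^2}\le\frac1{10r}<\tau .
\label{eq:case}
\end{equation}

\subsubsection*{Implementation and number of rounds}

Let $G$ be the vector of Step~3 computed from the current iterates without any error, and let $\hat G$ be the vector actually obtained. We show that words of the stated length ensure
\begin{equation}
\E\|\hat G-G\|\le\mu/10 .
\label{eq:round}
\end{equation}
Fix $\delta\le\mu/4$. There are three sources of error.

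\emph{Sampling.} Round the $3g$ sampling keys of each agent to multiples of $\delta$, clip them to $[-1/\delta,1/\delta]$, and break ties by identifiers. The Gumbel law has a bounded density and exponential tails, and $0\le d_i\le2$ on $\mathbb{B}$. So some winner changes with probability $\Oh(gm^2\delta)$. Each sampled vector has norm at most $4$. The weight $\omega$ is a $1$-Lipschitz function of each of the two numbers that determine it, and these are sent with error at most $\delta$.

\emph{Summing the samples.} Once the triples and their weights are known, the average of the sampled vectors is a sum of local terms. These are held by at most $3g$ agents and have norm at most $4\le2m$. We apply Lemma~\ref{lem:few} with accuracy $\delta$.

\emph{The reference gradient.} One flood computes the integer $b=\max_i\lceil d_i(w)/\mu\rceil$. The numbers $\alpha_i=e^{d_i(w)/\mu-b}$ satisfy $\alpha_i\le1$ and $\sum_i\alpha_i\ge1/e$. Three calls to Algorithm~\ref{alg:sum}, with accuracy $\delta$, estimate $\sum_i\nabla\phi_i(w)$, $\sum_i\alpha_i\nabla d_i(w)$ and $\sum_i\alpha_i$. After raising the last estimate to $1/e$ if necessary, we obtain $\nabla F(w)$ with expected error $\Oh(\delta)$.

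Thus~\eqref{eq:round} holds when $\delta$ is a small enough constant multiple of $\mu/(gm^2)$. The calls to Algorithm~\ref{alg:sum} only need accuracy a small constant multiple of $\mu$, and we run them with that accuracy.

Apart from reference gradients, an iteration takes $\Oh(mB)$ rounds. If $\tau>0$, the expected number of reference gradients is $1+N/(2r)$, and each takes $\Oh(mrB\ln(m/\mu))$ rounds. By~\eqref{eq:case} we have $r\le N$. The expected total is therefore $\Oh(mBN\ln(m/\mu))$, which is the stated bound.

\subsubsection*{One iteration}

Let $\psi(x)=\frac\mu2\|x\|^2$, let $x_\mu$ minimise $F+\psi$ over $\mathbb{B}$, and define
\[
\Delta(x)=(F+\psi)(x)-(F+\psi)(x_\mu),
\]
which is non-negative on $\mathbb{B}$. Write $x,v,w$ for the iterates at step $k$, and $x^+,v^+,w^+$ for those at step $k+1$. Put $\beta=1-\theta-\tau\ge0$.

We have $x^+-y=\theta(v^+-v)$ and $x^+=\theta v^++\tau w+\beta x$. Lemma~\ref{lem:estimator}, item $ii)$, and convexity of $\psi$ give
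\begin{equation}
(F+\psi)(x^+)\le F(y)+\theta\nabla F(y)^T(v^+-v)+\frac{3\theta^2}{2\mu}\|v^+-v\|^2
+\theta\psi(v^+)+\tau\psi(w)+\beta\psi(x).
\label{eq:s1}
\end{equation}
The point $v^+$ minimises $u\mapsto\theta\hat G^Tu+\theta\psi(u)+\frac\mu2\|u-v\|^2$ over $\mathbb{B}$, and this function is $\mu(1+\theta)$-strongly convex. Comparing with $x_\mu$ and using $\|v^+-x_\mu\|\le2$, we obtain
\begin{align}
\theta G^T(v^+-x_\mu)+\theta\psi(v^+)\le{}&\theta\psi(x_\mu)+\frac\mu2\|v-x_\mu\|^2-\frac{\mu(1+\theta)}2\|v^+-x_\mu\|^2\nonumber\\
&-\frac\mu2\|v^+-v\|^2+2\theta\|\hat G-G\| .
\label{eq:s2}
\end{align}
By Young's inequality,
\begin{equation}
\theta\nabla F(y)^T(v^+-v)\le\theta G^T(v^+-x_\mu)+\theta G^T(x_\mu-v)
+\frac\mu4\|v^+-v\|^2+\frac{\theta^2}\mu\|G-\nabla F(y)\|^2 .
\label{eq:s3}
\end{equation}
Since $\theta(x_\mu-v)=\theta(x_\mu-y)+\tau(w-y)+\beta(x-y)$, convexity of $F$ gives
\begin{equation}
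F(y)+\theta\nabla F(y)^T(x_\mu-v)\le\theta F(x_\mu)+\tau\big(F(w)-D[F]\big)+\beta F(x).
\label{eq:s4}
\end{equation}

Given the past, $G$ has mean $\nabla F(y)$. Since $\theta\le\mu/10$, the coefficients of $\|v^+-v\|^2$ in~\eqref{eq:s1}--\eqref{eq:s3} have a negative sum. Combining~\eqref{eq:round}--\eqref{eq:s4} and taking expectations,
\begin{equation}
\E\Big[\Delta(x^+)+\frac{\mu(1+\theta)}2\|v^+-x_\mu\|^2\Big]
\le\E\Big[\beta\Delta(x)+\tau\Delta(w)+\frac\mu2\|v-x_\mu\|^2\Big]+\frac{\theta\mu}5+\mathcal{R},
\label{eq:step}
\end{equation}
where
\[
\mathcal{R}=\E\Big[\frac{\mu}{100\Gamma^2}\|G-\nabla F(y)\|^2-\tau D[F]\Big].
\]

The $g$ triples are independent. If $\tau>0$, the conditional variance of $G$ is at most $41D[F]/(g\mu)$ by Lemma~\ref{lem:estimator}, item $iii)$. By~\eqref{eq:case}, $41/(100g\Gamma^2)\le1/(2r)=\tau$, so $\mathcal{R}\le0$. If $\tau=0$, the conditional variance is at most $4/g$, and $1/g\le\Gamma\mu$. Hence $\mathcal{R}\le4\mu^2/(100\Gamma)=2\theta\mu/5$.

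\subsubsection*{Convergence}

Let $c=1+\theta/(2\tau)$ if $\tau>0$, and $c=0$ otherwise. Then $c\le3/2$ by~\eqref{eq:case}. Define
\[
V(k)=\E\Big[\Delta(x(k))+c\,\Delta(w(k))+\frac{\mu(1+\theta)}2\|v(k)-x_\mu\|^2\Big].
\]
Step~5 gives $\E\Delta(w^+)=\tau\E\Delta(x)+(1-\tau)\E\Delta(w)$. We add $c$ times this identity to~\eqref{eq:step}. If $\tau>0$, the coefficients of $\E\Delta(x)$ and $\E\Delta(w)$ on the right become $1-\theta/2$ and $c-\theta/2\le c(1-\theta/3)$. If $\tau=0$, they are $1-\theta$ and $0$. Since also $1/(1+\theta)\le1-\theta/3$, in both cases
\[
V(k+1)\le\Big(1-\frac\theta3\Big)V(k)+\frac{3\theta\mu}5 .
\]
As $F$ is $2$-Lipschitz, $\Delta(0)\le2$ and $V(0)\le6$. By the choice of $N$,
\[
\E\Delta(\hat x)\le V(N)\le6e^{-\theta N/3}+\frac{9\mu}5\le\frac{5\mu}2 .
\]

By Lemma~\ref{lem:estimator}, item $i)$, we have $F(x^\star)\le f^\star/(2\gamma L)$. Therefore
\[
F(\hat x)\le\Delta(\hat x)+F(x^\star)+\psi(x^\star)\le\Delta(\hat x)+\frac{f^\star}{2\gamma L}+\frac\mu2 .
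\]
Using the same item at $\hat x$,
\[
\frac{\E\,\mathrm{err}(\hat x)}{2\gamma L}\le\E\Delta(\hat x)+\frac\mu2+\mu(1+\ln m)\le\mu(4+\ln m)=\frac{\varepsilon}{2\gamma}.
\]
The remaining two bounds of Theorem~\ref{theo:opt} follow from Lemma~\ref{lem:penalty}, item $ii)$.

For Corollary~\ref{cor:opt}, note that $1/\mu=\Ot(\gamma/\varepsilon)$. If $g=1$, then $\Gamma\le\sqrt r$ and $r\le\min\{2(m/\eta)^{1/3},m\}$, which gives item $i)$. If $g^5\ge m/\eta$ or $g^2\ge m$, then $r\le g$ and $\Gamma=1$. If $g\ge\gamma/\varepsilon$, then $\Gamma\le2(4+\ln m)$. This gives item $ii)$. \qed

\end{document}
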